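\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\smallskip\par\noindent{\bf #1.}}
\allowdisplaybreaks

\title{Locally Private Gaussian Mixtures in Few Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

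\begin{document}
\maketitle

\begin{abstract}
We determine the tradeoff between users and rounds for learning a mixture of $k$ separated spherical Gaussians in the local model of differential privacy (DP). For separation $\Delta\ge\log k$ and dimension $k\le d\le\poly(k)$, the best protocol with $r\ge2$ rounds uses $k^{\Theta((\log k/\log\Delta)^{1/(r-1)})}$ users. At separation of order $\sqrt{\log k}$, which is optimal even without privacy, we show that $\Theta(\log\log k)$ rounds are necessary and sufficient for polynomially many users. A single round behaves differently: it takes $\exp(\Theta(\sqrt d/\Delta))$ users, up to a logarithmic factor in the exponent.
\end{abstract}

\section{Introduction}

Differential privacy (DP) \citep{DMNS06} limits what a computation can reveal about any one person. In its \emph{local} model \citep{KLNRS11}, users randomize their own data, so nobody has to be trusted with the raw records. Each round of a local protocol requires contacting a large population and waiting for its replies. The number of rounds is therefore a basic resource alongside the number of users, and it is known that some tasks cannot be solved with few users in one round \citep{KLNRS11,DF19,DF20}.

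Gaussian mixtures are the standard statistical model for clustered data. Given samples from $k$ identity-covariance Gaussians in $\R^d$ whose means are at least $\Delta$ apart, the task is to find the means. Without privacy, the separation needed by polynomial-time algorithms has fallen from about $\sqrt d$ \citep{Das99} to about $k^{1/4}$ \citep{VW04}, then to $k^{\gamma}$ for any constant $\gamma>0$ \citep{HL18,KSS18,DKS18}, and then to nearly $\sqrt{\log k}$ \citep{LL22,DK25}. The order $\sqrt{\log k}$ is the threshold for polynomial sample complexity \citep{RV17}. Several of these guarantees have been obtained in the \emph{central} model of DP \citep{KSSU19,CKMST21,CCD23}.

Much less is known in the local model. \citet{AAS26} recently gave a one-round learner for mixtures in one dimension. In high dimension there are local protocols that approximate the $k$-means objective \citep{Stemmer20}, even in one round \citep{CGKM21}. However, the optimal $k$-means cost of a mixture is about $d$ per sample, and missing a component may add only about $\Delta^2/k$. A constant-factor guarantee thus says nothing about the means unless $\Delta$ is of order $\sqrt{dk}$. A similar obstacle appears in compressive learning, where the data are summarized by a fixed set of features. There, the sketches of \citet{GBKT21} have polynomial size at separation $\sqrt{d+\log k}$, but size $2^{\Omega(d)}$ at separation $\sqrt{\log k}$. This leaves a basic question: can a local protocol reach the optimal separation with polynomially many users, and how many rounds does it need?

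\subsection{Our Contributions}

We answer both parts of this question. Let $n_r$ be the least number of users with which an $r$-round $\eps$-DP local protocol finds the means to within $\Delta/10$, when all weights are at least $1/k$ and all means have norm at most $R$ (see Section~\ref{sec:prelims}). Throughout, $0<\eps\le1$, $R\ge2$, and $k$ exceeds a large absolute constant. The constant $C_0$ and those hidden in asymptotic notation are absolute; in particular, they do not depend on $r$.

\begin{theorem}\label{thm:main}
Let $C_0\sqrt{\log k}\le\Delta\le k$ and $L:=\log k/\log(\Delta/\sqrt{\log k})$.
\begin{enumerate}[label=(\roman*),nosep]
\item For every $r\ge2$, we have $n_r\le(dk)^{O(L^{1/(r-1)})}\cdot\log R/\eps^2$. The protocol finds each mean to within $1/k$, and each user sends a single bit.
\item If $\Delta\ge\log k$, $\min\{d,R\}\ge k$ and $2\le r\le\log k$, then $n_r\ge k^{\Omega(L^{1/(r-1)})}/\eps^2$. This holds even if every user may speak in every round.
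\end{enumerate}
\end{theorem}

For $\Delta\ge\log k$ we have $L=\Theta(\log k/\log\Delta)$, and the two bounds match up to a constant in the exponent when $d$ and $R$ lie between $k$ and $\poly(k)$. For example, two rounds at separation $k^\gamma$ take $k^{\Theta(1/\gamma)}/\eps^2$ users. At polylogarithmic separation no constant number of rounds is enough.

\begin{corollary}\label{cor:rounds}
Let $C_0\sqrt{\log k}\le\Delta\le\poly(\log k)$. Then $O(\log\log k)$ rounds suffice to learn with $\poly(d,k)\log R/\eps^2$ users. If $\min\{d,R\}\ge k$, then every protocol with $\poly(k)/\eps^2$ users needs $\Omega(\log\log k)$ rounds.
\end{corollary}

This follows by taking $r=\lceil\log_2L\rceil+2$ in (i), and by applying (ii) at separation $\max\{\Delta,\log k\}$. Our second theorem covers the remaining case $r=1$.

\begin{theorem}\label{thm:one}
Let $\Delta\ge C_0\sqrt{\log k}$. Then $n_1\le k^{O(1+\sqrt d/\Delta)}\cdot d\log R/\eps^2$. If $R\ge\sqrt d\ge200\Delta$, then $n_1=\Omega(e^q/\eps^2)$ for $q=\lfloor\min\{k,\sqrt d/(100\Delta)\}\rfloor$, even for mixtures with equal weights.
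\end{theorem}

For $d=k$, the threshold for polynomially many users in one round is thus $\sqrt d$, up to a logarithmic factor. The lower bounds also apply without privacy, because $N$ bounded statistical queries of tolerance $\tau$ can be answered by $O(N\log(2N)/\tau^2)$ locally private users without adding rounds. In particular, a data-independent sketch with $N$ bounded features, from which the means can be recovered despite an error $\tau$ in each feature, must have $N/\tau^2\ge e^{\Omega(q)}$ once $q$ is large. An exponential cost at small separation, as in \citet{GBKT21}, is therefore unavoidable for such sketches.

To our knowledge, these are the first bounds on the round complexity of learning separated mixtures in the local model. We count users and rounds only. Our protocols search sets of exponential size, and we make no claim about their running time.

The protocol for Theorem~\ref{thm:main} maintains two objects that improve each other. The first is a \emph{net} that passes near every mean and has few points in any ball. Rounding a sample to this net removes most of its noise and gives a center close to its mean. The second is a small \emph{subspace} that nearly contains the $t$th tensor power of each mean. Around the centers, moments of degree $gt$ can be estimated inside a tensor power of such a subspace using $(dk)^{O(g)}$ users. This yields a new subspace and then a sparser net. Each round multiplies the degree by $g$, and degree $O(L)$ isolates the components. The main difficulty is to keep the errors of the subspaces from compounding over the rounds.

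For the lower bound, we hide a chain of nested random subspaces. The components placed in each subspace cancel the low-degree moments of all deeper components, so that a round discovers only one link of the chain. The levels are mixed rather than convolved. Each can therefore use $\sqrt k$ components however long the chain is, which keeps the exponent tight when $r$ grows.

Several ingredients come from earlier work. Using net points as buckets, and privately summing vectors in all buckets before the heavy ones are known, is due to \citet{CGKM21}, who build on \citet{BNST20}. Estimating high moments inside previously learned subspaces is due to \citet{LL22} and \citet{DK25}, whose procedures add one degree at a time. Lemma~\ref{lem:net} is a scale-free variant of the small covers of \citet{DK20}. \citet{DD26} choose a cell with one copy of a split sample and estimate moments with the other, as we do, for non-private density estimation. Hiding matched moments in one random subspace is the method of \citet{DKS17} and \citet{DKRS23}.

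\para{Organization}
Section~\ref{sec:prelims} fixes the model. Section~\ref{sec:nets} develops the nets and subspaces, and Section~\ref{sec:protocol} combines them into the protocol. Section~\ref{sec:lower} proves the multi-round lower bound, and Section~\ref{sec:conc} lists open questions. The proofs of two general lemmas on local protocols, and of Theorem~\ref{thm:one}, are in the Appendix.

\section{Preliminaries}\label{sec:prelims}

Logarithms are natural unless a base is shown, and $s:=\sqrt{\log k}$. We write $\|\cdot\|$ for the Euclidean norm of a vector, matrix or tensor, and $\bB(x,u)$ for the closed ball of radius $u$ around $x$. For signed measures, $P\equiv_tQ$ means that they give the same integral to every polynomial of degree at most $t$. The point mass at $x$ is $\delta_x$, and $UP$ is the image of $P$ under a linear map $U$. The letters $C,C_1,C_2,\dots$ denote absolute constants.

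\subsection{Gaussian Mixtures}

For a probability measure $G$ on $\R^d$, let $\mix(G):=G*N(0,I)$.

\begin{definition}[Separated Mixture]
A \emph{$(k,\Delta,R)$-mixture} is a distribution $\mix(\sum_iw_i\delta_{\mu_i})$ with $w_i\ge1/k$, $\|\mu_i\|\le R$, and $\|\mu_i-\mu_j\|\ge\Delta$ for $i\ne j$. A protocol \emph{learns} if, for every such mixture, with probability at least $2/3$ it outputs a set within Hausdorff distance $\Delta/10$ of the set of means.
\end{definition}

There are at most $k$ components. For a sample $X$, we write $\mu$ for the mean of the component it came from. A user can turn one sample into several noisier ones \citep[see, e.g.,][]{LDWR23}, as a covariance computation shows.

\begin{fact}[Splitting]\label{fact:split}
Let $X\sim N(\mu,\sigma^2I)$, and let $Z_1,\dots,Z_m$ be independent standard Gaussians with average $\bar Z$. Then the vectors $X+\sigma\sqrt m(Z_l-\bar Z)$ are independent with law $N(\mu,m\sigma^2I)$.
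\end{fact}

\subsection{Privacy Model}

Each user holds one independent sample, and public randomness is available. In each of $r$ rounds, the users simultaneously send messages from a countable set. A message may depend on the user's sample and private coins, on the public randomness, and on all messages of earlier rounds. The analyzer computes its output from the transcript, which includes the public randomness.

For a transcript $\pi$ of the first $j$ rounds, let $q_u(\pi\mid x)$ be the probability that user $u$, holding $x$, sends its messages in $\pi$ when shown the rest of $\pi$. The protocol is \emph{$\eps$-DP} if $q_u(\pi\mid x)\le e^\eps q_u(\pi\mid x')$ for all $u,j,\pi,x,x'$. This is the fully interactive model \citep{JMNR19}.

\subsection{Bucketized Vector Summation}

Our multi-round protocol accesses the data only through the following distributional form of the bucketized vector summation of \citet{CGKM21}. Appendix~\ref{app:sum} has a short proof.

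\begin{lemma}\label{lem:sum}
Suppose that each user applies a fixed randomized map to its sample, obtaining a bucket $a$ in a finite set $\cA$ and a vector $f\in\R^D$ with $\E\|f\|^2\le V^2$. Let $0<\tau\le1\le V$. There is a one-round $\eps$-DP protocol with $O(D^2V^4\tau^{-4}\log(kD|\cA|)/\eps^2)$ users, each sending one bit, that with probability $1-1/k$ estimates $\E[f\cdot\ind\{a=a'\}]$ to within $\tau$ for all $a'\in\cA$.
\end{lemma}

\section{Sparse Nets}\label{sec:nets}

In this section we fix a $(k,\Delta,R)$-mixture and describe the two objects that the analyzer maintains. No users are queried yet.

\subsection{Description and Notation}

\begin{definition}[Sparse Net]
For $\rho\ge16$, a \emph{$\rho$-sparse net} is a set $\cN\subseteq\bB(0,R)$ whose points are more than $s$ apart, such that every mean is within distance $s$ of $\cN$ and
\[
|\cN\cap\bB(x,u)|\le(4u/s)^{\rho s^2}\qquad\text{for all }x\in\R^d\text{ and }u\ge s.
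\]
\end{definition}

By a volume argument, $|\cN|\le(3R)^d$, and any maximal subset of $\bB(0,R)$ whose points are more than $s$ apart is a $16d$-sparse net.

\para{Lifts and Centered Norms}
Let $\hat x:=(1,x/s)\in\R^{d+1}$. For $c\in\R^d$, let $A_c$ be the linear map $(z_0,z)\mapsto(z_0,z-z_0c/s)$, so that $A_c\hat x=(1,(x-c)/s)$. For $y\in(\R^{d+1})^{\otimes t}$, define the Euclidean norm $\|y\|_c:=\|A_c^{\otimes t}y\|$. These norms are multiplicative under tensor products, and $\|\hat x^{\otimes t}\|_x=1$. Since $A_c=A_{c-c'}A_{c'}$ and $A_{c-c'}$ has operator norm at most $1+\|c-c'\|/s$,
\begin{equation}\label{eq:recenter}
\|y\|_c\le(1+\|c-c'\|/s)^t\cdot\|y\|_{c'}.
\end{equation}

\para{Subspaces}
The \emph{error} of a subspace $W\subseteq(\R^{d+1})^{\otimes t}$ at a point $x$ is
\[
\err(x,W):=\min_{y\in W}\|y-\hat x^{\otimes t}\|_x,
\]
and $\err(W):=\max_i\err(\mu_i,W)$. The norm here is centered at $x$ itself, so the error does not depend on the centers used in any particular round.

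\subsection{Basic Properties of Sparse Nets}

Let $\cN$ be a $\rho$-sparse net, let $\nu(y)$ be the point of $\cN$ nearest to $y$, and let $B:=64\rho s$. The first property is that rounding to $\cN$ leaves an error of about $B$, whatever the dimension.

\begin{lemma}[Denoising]\label{lem:denoise}
Let $\mu$ be a mean and $Y\sim N(\mu,2I)$. Then $\Pr[\|\nu(Y)-\mu\|>u]\le2e^{-u^2/64}$ for all $u\ge B$.
\end{lemma}

\begin{proof}
Fix $c_0\in\cN$ within $s$ of $\mu$, and consider $c\in\cN$ with $z:=\|c-\mu\|\ge4s$. If $\nu(Y)=c$, then $2\ip{Y-\mu,c-c_0}\ge z^2-s^2\ge15z^2/16$. As $\|c-c_0\|\le5z/4$, this requires a standard normal variable to exceed $z/4$, which has probability at most $e^{-z^2/32}$.

For $l\ge0$, let $v:=2^lu/s\ge64\rho$. The number of net points with $2^lu<z\le2^{l+1}u$ is at most $(8v)^{\rho s^2}\le e^{\rho s^2v}\le e^{v^2s^2/64}$. Together they have probability at most $e^{-v^2s^2/64}=e^{-4^lu^2/64}$. Summing over $l$ gives the bound.
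\end{proof}

Users from the same component may still round to different points. The second property lets many of them agree on a center. It uses the random partition of \citet{CKR05}, analyzed as in \citet{MN07}.

\begin{lemma}[Padding]\label{lem:pad}
There is a random map $h:\cN\to\cN$, whose law depends only on $\cN$ and $\rho$, such that $\|h(x)-x\|\le192\rho^3s$ for all $x$, and such that for each mean $\mu$, the map $h$ is constant on $\cN\cap\bB(\mu,B)$ with probability at least $1/k$.
\end{lemma}

\begin{proof}
Let $J:=\lceil\rho^2\rceil$. Choose $j\in\{1,\dots,J\}$ and an ordering of $\cN$ uniformly at random. Let $h(x)$ be the first point within distance $2jB\le192\rho^3s$ of $x$.

Write $N(u):=|\cN\cap\bB(\mu,u)|$, so that $N(B)\ge1$. If the first net point of $\bB(\mu,(2j+1)B)$ lies in $\bB(\mu,(2j-1)B)$, then it is the image of all of $\cN\cap\bB(\mu,B)$. By the AM--GM inequality, this has probability
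\[
\frac1J\sum_{j=1}^J\frac{N((2j-1)B)}{N((2j+1)B)}\ge N((2J+1)B)^{-1/J}\ge(768\rho^3)^{-\rho s^2/J}\ge e^{-s^2}=\frac1k,
\]
where we used $\log(768\rho^3)\le\rho$ for $\rho\ge16$.
\end{proof}

\para{Buckets}
The analyzer draws $k^2$ independent maps $h_1,\dots,h_{k^2}$ from Lemma~\ref{lem:pad} using public randomness. A user splits its sample into $Y,Y'\sim N(\mu,2I)$ by Fact~\ref{fact:split} and picks a uniformly random index $l$. Its \emph{bucket} is $(l,c)$, where $c:=h_l(\nu(Y))$ is its \emph{center}. Given the component, the bucket is independent of $Y'$.

Let $\kappa:=200\rho^3$ and $\zeta:=\max\{0,\|\nu(Y)-\mu\|-B\}$. The two lemmas give, for any outcome of the maps,
\begin{equation}\label{eq:center}
\|c-\mu\|\le(\kappa-1)s+\zeta,\qquad\Pr[\zeta>u]\le2k^{-64}e^{-u^2/64}\quad(u\ge0).
\end{equation}
Integrating the tail gives $\E\zeta\le15k^{-64}$ and $\E\zeta^p\le(32p)^{p/2}$ for $p\ge2$.

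A bucket $(l,c)$ is a \emph{home} of component $i$ if $\|c-\mu_i\|\le(\kappa-1)s$ and a user belongs to both component $i$ and this bucket with probability at least $0.9/k^3$. If $h_l$ is constant on $\cN\cap\bB(\mu_i,B)$, then its value there gives a home, by \eqref{eq:center}. Hence every component has a home with probability at least $1-ke^{-k}$.

The analyzer will estimate the probability of every bucket to within $0.1/k^3$, using Lemma~\ref{lem:sum} with $f=1$. It calls a bucket \emph{heavy} if the estimate is at least $0.7/k^3$. When the estimates are accurate, every home is heavy and every heavy bucket has probability at least $0.6/k^3$. In particular, there are at most $2k^3$ heavy buckets.

\subsection{Building the Net}

We now show how a subspace of small error yields a sparse net. We start with a packing bound.

\begin{lemma}\label{lem:pack}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $v_1,\dots,v_M\in\bB(0,1)$ be at least $1/2$ apart. If every $v_a^{\otimes t}$ is within Euclidean distance $c_0^t$ of a subspace $W$ of dimension at most $K$, where $K\ge1$, then $\log M\le CtK^{1/t}$.
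\end{lemma}

\begin{proof}
We may assume $\log M\ge t$. Let $G$ be a standard complex Gaussian vector. Its monomials are orthogonal with $\E|G^\alpha|^2=\alpha!$, so $\E|\ip{w,G^{\otimes n}}|^2\le n!\,\|w\|^2$ for every real tensor $w$ of order $n$.

Write $v_a^{\otimes t}=w_a+e_a$ with $w_a\in W$, $\|w_a\|\le1$ and $\|e_a\|\le c_0^t$. Expanding in an orthonormal basis of $W$ gives $\E\max_a|\ip{w_a,G^{\otimes t}}|\le\sqrt{K\,t!}$. Let $m:=\lceil(\log M)/t\rceil$, so that $tm\le2\log M$. The bound for $w=e_a^{\otimes m}$ gives
\[
\E\max_a|\ip{e_a,G^{\otimes t}}|\le\big(M\cdot(tm)!\big)^{1/(2m)}c_0^t\le(2ec_0^2\log M)^{t/2}.
\]
Hence $Z:=\max_a|\ip{v_a,G}|$ satisfies $\E Z\le(\E Z^t)^{1/t}\le K^{1/(2t)}\sqrt t+c_0\sqrt{2e\log M}$. On the other hand, Sudakov's inequality \citep[Section 7.4]{Ver18}, applied to the real part of $G$, gives $\E Z\ge c_1\sqrt{\log M}$ for an absolute constant $c_1\in(0,1)$. Take $c_0:=c_1/5$ and rearrange.
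\end{proof}

\begin{lemma}\label{lem:net}
There are constants $C_1\ge1$ and $C_2\ge3$ for which the following holds. Let $t\le\log k$, and let $W\subseteq(\R^{d+1})^{\otimes t}$ have $\dim W\le2k^4$ and $\err(W)\le k^{-C_1}$. Let
\[
S:=\{x\in\bB(0,R):\err(x,W)\le k^{-C_1}\}.
\]
Then any maximal subset $\cN\subseteq S$ whose points are more than $s$ apart is a $k^{C_2/t}$-sparse net.
\end{lemma}

\begin{proof}
The means lie in $S$, so they are within $s$ of $\cN$. Let $C_1:=\log(3/c_0)$, so that $k^{-C_1}\le(c_0/3)^t$.

Fix a ball $\bB(c,u)$ with $u\ge s/2$. Let $P:\R^{d+1}\to\R^d$ drop the first coordinate, and let $W':=(PA_c)^{\otimes t}W$. For $x\in S\cap\bB(c,u)$, inequality \eqref{eq:recenter} shows that $((x-c)/s)^{\otimes t}$ is within $k^{-C_1}(1+u/s)^t$ of $W'$. After scaling, $((x-c)/u)^{\otimes t}$ is within $k^{-C_1}(1+s/u)^t\le c_0^t$ of $W'$. By Lemma~\ref{lem:pack}, the set $S\cap\bB(c,u)$ can be covered by $e^D$ balls of radius $u/2$, where $D:=Ct(2k^4)^{1/t}$.

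Starting from any radius $u\ge s$, at most $\log_2(4u/s)$ such halvings lead to balls of radius at most $s/2$. Each of these contains at most one point of $\cN$. Therefore $|\cN\cap\bB(x,u)|\le(4u/s)^{2D}$. Finally, $t\le s^2$ and $k^{1/t}\ge e$ imply $2D\le k^{C_2/t}s^2$ for a suitable $C_2$.
\end{proof}

\section{From Low to High Degree}\label{sec:protocol}

Lemma~\ref{lem:net} turns a subspace into a net. We next go in the other direction: one round, run with a sparse net, produces a subspace of higher degree.

\subsection{Raising the Degree}

\begin{lemma}\label{lem:raise}
Suppose that the analyzer knows a $\rho$-sparse net and buckets in which every component has a home. Suppose that it also knows a subspace $W'\subseteq(\R^{d+1})^{\otimes t'}$ with $\err(W')\le\delta'\le1/b$, where $b$ is an integer and $t:=bt'\le\log k$. For any $\delta\in(0,1)$, one round with
\[
\poly\big((\dim W')^b,\kappa^t,d,k,1/\delta\big)\cdot\log R/\eps^2
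\]
users gives, with probability $1-2/k$, a subspace $W\subseteq(\R^{d+1})^{\otimes t}$ with
\[
\dim W\le2k^4\qquad\text{and}\qquad\err(W)\le\kappa^{2t}(2b\delta'+\delta).
\]
\end{lemma}

\begin{proof}
Let $U:=W'^{\otimes b}$. Taking the $b$th tensor power of the best approximation in $W'$ shows that $\err(U)\le(1+\delta')^b-1\le2b\delta'$. For $c\in\cN$, let $\Pi_c$ be the orthogonal projection onto $U$ in the norm $\|\cdot\|_c$. When working with center $c$, we write elements of $U$ in an orthonormal basis for this norm. Let $z_{i,c}:=\Pi_c\hat\mu_i^{\otimes t}$.

\emph{The estimator.} A user with center $c$ splits $Y'$ into $Y_1,\dots,Y_{2t}\sim N(\mu,4tI)$ and forms
\[
\xi:=\Pi_c(\hat Y_1\otimes\dots\otimes\hat Y_t),\qquad\xi':=\Pi_c(\hat Y_{t+1}\otimes\dots\otimes\hat Y_{2t}),\qquad f:=\xi\xi'^\top.
\]
Given component $i$ and the bucket, $\xi$ and $\xi'$ are independent with mean $z_{i,c}$. Thus, for a bucket $a=(l,c)$,
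\[
M_a:=\E[f\cdot\ind\{\text{bucket }a\}]=\sum_ip_{i,a}\,z_{i,c}z_{i,c}^\top,
\]
where $p_{i,a}$ is the probability of component $i$ and bucket $a$. This matrix has rank at most $k$.

Given the component and the bucket, the second moment matrix of $A_c\hat Y_1$ has operator norm at most $1+\|\mu-c\|^2/s^2+4t/s^2\le5(1+\|\mu-c\|/s)^2$. By independence, each coordinate of $\xi$ has conditional second moment at most the $t$th power of this quantity. By \eqref{eq:center} and $(\E\zeta^{4t})^{1/(4t)}\le12s$,
\[
\E\|f\|^2\le(\dim U)^2\cdot5^{2t}\cdot\E(\kappa+\zeta/s)^{4t}\le(\dim U)^2(5\kappa)^{4t}.
\]
By Lemma~\ref{lem:sum}, the stated number of users suffices to estimate every $M_a$ to within $\tau:=\delta^2/(4k^3)$. Other users identify the heavy buckets in the same round. Both calls succeed with probability $1-2/k$.

\emph{The subspace.} For each heavy bucket $a$, let $\tilde M_a$ be a best approximation of rank at most $k$ to the estimate of $M_a$, so that $\|\tilde M_a-M_a\|\le2\tau$. Let $W_a\subseteq U$ be its column space. Let $W$ be the sum of these spaces, which has dimension at most $2k^4$.

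Let $a=(l,c)$ be a home of component $i$. For any unit vector $v\in U$ orthogonal to $W_a$,
\[
p_{i,a}\ip{v,z_{i,c}}^2\le v^\top M_av=v^\top(M_a-\tilde M_a)v\le2\tau.
\]
As $p_{i,a}\ge0.9/k^3$, the vector $z_{i,c}$ is within $\delta$ of $W_a$ in $\|\cdot\|_c$. Since $1+\|c-\mu_i\|/s\le\kappa$, inequality \eqref{eq:recenter} gives $\|z_{i,c}-\hat\mu_i^{\otimes t}\|_c\le\kappa^t\cdot2b\delta'$. Applying \eqref{eq:recenter} again to return to $\|\cdot\|_{\mu_i}$, we get $\err(\mu_i,W)\le\kappa^t(\kappa^t\cdot2b\delta'+\delta)$.
\end{proof}

Once the net is sparse enough, a last round reads off the means.

\begin{lemma}\label{lem:last}
Suppose that the analyzer knows a $\rho$-sparse net with $\kappa s\le\Delta/10$, where $\Delta\le k$, and buckets in which every component has a home. Then one round with $\poly(d,k)\log R/\eps^2$ users finds each mean to within $1/k$, with probability $1-2/k$.
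\end{lemma}

\begin{proof}
Identify the heavy buckets, and apply Lemma~\ref{lem:sum} to $f:=(1,Y'-c)$ with $\tau:=k^{-7}$. By \eqref{eq:center}, $\E\|f\|^2=O(d+k^2)$.

Let $a=(l,c)$ be heavy. Its probability is at least $0.6/k^3>\Pr[\zeta>0]$, so some mean $\mu_i$ is within $\Delta/10$ of $c$. A user of another component who lands in $a$ has $\zeta\ge0.8\Delta$, and hence $\|\mu-\mu_i\|\le0.2\Delta+\zeta\le2\zeta$. Therefore
\[
\|\E[Y'\mid a]-\mu_i\|=\|\E[\mu-\mu_i\mid a]\|\le\frac{2\E\zeta}{0.6/k^3}\le k^{-60}.
\]
The ratio of the two estimated parts of $\E[f\cdot\ind\{\text{bucket }a\}]$ approximates $\E[Y'-c\mid a]$, which has norm at most $k$, to within $O(\tau k^4)$. So every heavy bucket gives a point within $1/k$ of a mean. Every mean is obtained from its home. The analyzer keeps one point from each group of points that lie within $2/k$ of each other.
\end{proof}

\subsection{Putting It Together}

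Each use of Lemma~\ref{lem:raise} multiplies the inherited error by about $\kappa^{2t}$. If we kept only the subspace of the highest degree, these factors would accumulate over the rounds. We avoid this by re-estimating all lower degrees as well. The highest degree grows by a factor $g$ per round, but we take $2g$th tensor powers. A new subspace is then built from one of at most half the previous highest degree, whose error is much smaller. The exponents of the losses form a geometric series.

Let $T$ be the least power of two with $T\ge6C_2L$. Since $L\le\log k/\log C_0$, we have $T\le\log k$ when $C_0$ is large. Let $g$ be the least power of two with $g^{r-1}\ge T$, so that $2\le g\le T$ and $g=O(L^{1/(r-1)})$. Let $p\le r-1$ be the least integer with $g^p\ge T$, and let $T_j:=\min\{g^j,T\}$.

Set $\rho_0:=16d$ and $\rho_j:=k^{C_2/T_j}$ for $j\ge1$, and let $\kappa_j:=200\rho_{j-1}^3$. For $1\le j\le p$ we have $g^{j-1}\le\log k$, so there is a constant $C_3$ with $\kappa_j^2\le(dk)^{C_3/g^{j-1}}$. With $\Lambda:=(dk)^{2C_3g}$, this reads
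\begin{equation}\label{eq:kappa}
\kappa_j^{2t}\le\Lambda^{t/(2g^j)}.
\end{equation}
Finally, let $\delta:=1/(k^{C_1+1}\Lambda)$. The protocol is Algorithm~\ref{alg:main}.

\begin{algorithm}[h]
\small
\caption{Learning the Means in $p+1\le r$ Rounds.}\label{alg:main}
\begin{enumerate}[nosep]
\item Let $\cN_0$ be a maximal subset of $\bB(0,R)$ whose points are more than $s$ apart.
\item In round $j=1,\dots,p$:
\begin{enumerate}[nosep]
\item Draw buckets for $\cN_{j-1}$ with parameter $\rho_{j-1}$.
\item For all powers of two $t\le T_j$ in parallel, compute $W_{j,t}$ by Lemma~\ref{lem:raise} with accuracy $\delta$. If $t\le2g$, use $W'=\R^{d+1}$ and $b=t$. Otherwise use $W'=W_{j-1,\,t/(2g)}$ and $b=2g$.
\item Build $\cN_j$ from $W_{j,T_j}$ by Lemma~\ref{lem:net}.
\end{enumerate}
\item In round $p+1$, draw buckets for $\cN_p$ with parameter $\rho_p$, and apply Lemma~\ref{lem:last}.
\end{enumerate}
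\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Every call to Lemma~\ref{lem:sum} uses fresh users, whose number is fixed in advance. The analyzer aborts if a net is empty or if more than $2k^3$ buckets are heavy. Each user sends one $\eps$-DP bit, so the protocol is $\eps$-DP on all inputs. There are $O(\log^2T)$ calls and $O(\log T)$ draws of buckets, so all of them succeed with probability at least $2/3$. Assume that they do.

We show by induction on $j$ that $\cN_j$ is a $\rho_j$-sparse net and that
\begin{equation}\label{eq:invariant}
\err(W_{j,t})\le(8g)^j\,\delta\,\Lambda^{t/g^j}\qquad\text{for all powers of two }t\le T_j.
\end{equation}
Since $g^p<gT\le T^2$, we have $(8g)^p\le g^{4p}\le T^8\le k$. So the right side of \eqref{eq:invariant} is at most $k^{-C_1}\le1/(2g)$. Thus \eqref{eq:invariant} implies the claim about $\cN_j$ by Lemma~\ref{lem:net}, and it also gives the hypothesis $\delta'\le1/b$ for the next round.

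The net $\cN_0$ is $\rho_0$-sparse. Consider round $j\ge1$. If $t\le2g$, which is always so for $j=1$, then $\err(W')=0$. Otherwise $t/(2g)\le g^{j-1}/2\le T_{j-1}$, and the induction hypothesis applies to $W'$. In both cases we may take $\delta'=(8g)^{j-1}\delta\Lambda^{t/(2g^j)}$. By Lemma~\ref{lem:raise} and \eqref{eq:kappa},
\[
\err(W_{j,t})\le\Lambda^{t/(2g^j)}\Big(4g\,(8g)^{j-1}\delta\Lambda^{t/(2g^j)}+\delta\Big)\le(8g)^j\,\delta\,\Lambda^{t/g^j},
\]
which completes the induction.

For the last round, $k^{1/L}=\Delta/s$ gives $\kappa_{p+1}=200k^{3C_2/T}\le200\sqrt{\Delta/s}$. This is at most $\Delta/(10s)$ when $C_0$ is large, so Lemma~\ref{lem:last} applies.

In every use of Lemma~\ref{lem:raise}, the quantities $(\dim W')^b\le\max\{d+1,2k^4\}^{2g}$, $\kappa_j^t\le\Lambda$ and $1/\delta$ are at most $(dk)^{O(g)}$. The total number of users is therefore $(dk)^{O(g)}\log R/\eps^2$.
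\end{proof}

\section{Lower Bound}\label{sec:lower}

We use the following hybrid argument, which is proved in Appendix~\ref{app:hybrid}. It says that if each round hides one more coordinate of a random instance, then $r$ rounds cannot learn its last bit.

\begin{lemma}\label{lem:hybrid}
Let $\theta_1,\dots,\theta_r$ be independent random variables. Let $D^0,D^1$ be $(k,\Delta,R)$-mixtures that depend on them, and whose sets of means are always at Hausdorff distance at least $\Delta$. For each $j$, let $H_j$ be a distribution that depends only on $\theta_1,\dots,\theta_j$. Suppose that
\[
\E_{\theta_j}\big(\E_{D^b}f-\E_{H_j}f\big)^2\le\eta^2
\]
for all $b$ and $j$, all measurable $f:\R^d\to[-1,1]$, and all values of the variables other than $\theta_j$. Then $n_r=\Omega(1/(r\eps^2\eta^2))$.
\end{lemma}

\subsection{Hiding and Cancelling Moments}

A fixed test cannot see high-degree moments in a random subspace. The next lemma is in the spirit of \citet{DKRS23}.

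\begin{lemma}[Hiding]\label{lem:hide}
Let $m\ge\max\{m',4^{10}\}$, and let $P\equiv_tQ$ be probability measures on $\R^{m'}$ supported in $\bB(0,m^{1/8})$. Let $U:\R^{m'}\to\R^m$ be a uniformly random linear isometry. For every measurable $f:\R^m\to[-1,1]$,
\[
\E_U\big(\E_{\mix(UP)}f-\E_{\mix(UQ)}f\big)^2\le m^{-t/5}.
\]
\end{lemma}

\begin{proof}
Let $Z\sim N(0,I)$. The Hermite expansion of $f$ gives $\E f(y+Z)=\sum_n\ip{f_n,y^{\otimes n}}/\sqrt{n!}$, with tensors satisfying $\sum_n\|f_n\|^2\le1$. The terms with $n\le t$ cancel between $UP$ and $UQ$. For independent uniform unit vectors $v,v'\in\R^m$,
\[
\E\ip{f_n,v^{\otimes n}}^2\le\|\E v^{\otimes2n}\|=\big(\E\ip{v,v'}^{2n}\big)^{1/2}\le\big((2n-1)!!/m^n\big)^{1/2}\le\big(2^nn!/m^n\big)^{1/2}.
\]
For fixed $x$, the vector $Ux$ has the law of $\|x\|v$. So if $\|x\|\le m^{1/8}$, the $n$th term at $y=Ux$ has $L^2$ norm at most $(m^{1/8}(2/m)^{1/4})^n\le m^{-n/10}$. By Minkowski's inequality, the difference has $L^2$ norm at most $2\sum_{n>t}m^{-n/10}\le m^{-t/10}$.
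\end{proof}

To nest such instances, we need components that cancel the moments of whatever lies inside them. They must be few, well separated, not too light, and not too far away.

\begin{lemma}[Cancelling]\label{lem:cancel}
Let $m,t\ge1$ be integers, let $u>0$, and let $\sigma:=32mtu$. Let $\Gamma$ be the set of points of $\sigma\cdot\{-t,\dots,t\}^m$ with at most $t$ nonzero coordinates. There is a probability measure $Q$ on $\Gamma$ with the following property. For every probability measure $P$ supported in $\bB(0,u)\subseteq\R^m$, there is a probability measure $A$ on $\Gamma$, with all weights at least $1/(2|\Gamma|)$, such that $\frac12A+\frac12P\equiv_tQ$.
\end{lemma}

\begin{proof}
Rescale so that $\sigma=1$ and $u=1/(32mt)$. Let $\ell_a$ be the Lagrange basis polynomials for the nodes $-t,\dots,t$. For $|y|\le u$ and $a\ne0$,
\[
|\ell_a(y)|=\frac{|y|\prod_{b=1}^t(b^2-y^2)}{|y-a|\,(t+a)!\,(t-a)!}\le2u.
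\]
The signed measure $F_y:=\sum_{a\ne0}\ell_a(y)(\delta_a-\delta_0)$ on $\R$ has total mass zero and satisfies $\delta_y\equiv_t\delta_0+F_y$. Also $|F_y|\le\bar F:=2u\sum_{a\ne0}(\delta_a+\delta_0)$, and $\bar F$ has mass $8tu=1/(4m)$.

Let $x\in\bB(0,u)$. For a set $I$ of coordinates, let $F_{x,I}$ be the product measure with factor $F_{x_i}$ for $i\in I$ and $\delta_0$ elsewhere. Then $\delta_x\equiv_t\sum_IF_{x,I}$. A monomial of degree at most $t$ involves at most $t$ variables, so its integral against $F_{x,I}$ vanishes when $|I|>t$. Hence
\[
\delta_x-\delta_0\equiv_tE_x:=\sum_{1\le|I|\le t}F_{x,I},
\]
and $E_x$ is supported on $\Gamma$ with total mass zero. Replacing each $F_{x_i}$ by $\bar F$ in this sum gives a measure $\bar E\ge|E_x|$ on $\Gamma$ that does not depend on $x$. Its mass is at most $(1+1/(4m))^m-1\le1/2$.

Complete $\bar E$ to a probability measure $A_0$ by adding a multiple of the uniform measure on $\Gamma$. Then $A:=A_0-\E_{x\sim P}E_x$ is a probability measure with weights at least $1/(2|\Gamma|)$, and $A+P\equiv_tA_0+\delta_0$. Take $Q:=\frac12(A_0+\delta_0)$.
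\end{proof}

Note that $|\Gamma|\le(2tm+1)^t$ and $\Gamma\subseteq\bB(0,32mt^{5/2}u)$.

\para{Polygons}
The innermost level consists of two polygons. For $q\ge2$, take a regular $2q$-gon centered at the origin of $\R^2$ with circumradius $q\Delta$. Its sides have length $2q\Delta\sin(\pi/(2q))\ge2\Delta$. Let $O_q^0$ and $O_q^1$ be the uniform measures on its even and odd vertices. On the circle, a polynomial of degree less than $q$ is a trigonometric polynomial of degree less than $q$. Hence $O_q^0\equiv_{q-1}O_q^1$.

\subsection{The Nested Instance}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\lambda:=L^{1/(r-1)}$. Suppose first that $\lambda<2200$. Apply Lemma~\ref{lem:hybrid} to $D^0=H_j=N(0,I)$ and $D^1=\mix((1-\frac1k)\delta_0+\frac1k\delta_{\Delta e_1})$, with $\eta=2/k$. This gives $n_r=\Omega(k^2/(r\eps^2))\ge k/\eps^2$, which suffices. From now on let $\lambda\ge2200$.

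\emph{Parameters.} Let $M:=\lceil\Delta\rceil^{32}$, and let $g$ be the largest integer with $M^{g^{r-1}}\le k$. Since $\Delta\ge\log k$, we have $\log k/\log M\ge L/128$. Hence $g\ge\max\{16,\lambda/256\}$. Also $2^{r-1}\le g^{r-1}\le\log k$. Define
\[
m_j:=M^{g^{r-1-j}}\quad(0\le j<r),\qquad t_j:=\Big\lfloor\frac{\log k}{4\log m_j}\Big\rfloor\quad(1\le j<r),
\]
and let $m_r:=2$, $t_r:=\lceil g\log k\rceil$ and $q:=t_r+1\le2\Delta^2$. Then $4\le t_1\le\dots\le t_r$. For $j<r$ we have $t_j\ge\log k/(8\log m_j)$ and $m_{j-1}=m_j^g$. So, for all $1\le j\le r$,
\begin{equation}\label{eq:eta}
m_{j-1}^{-t_j/5}\le k^{-g/40}.
\end{equation}
Define radii $R_r:=q\Delta$ and $R_j:=32m_jt_j^{5/2}R_{j+1}$. We claim that $R_j\le m_{j-1}^{1/8}$. Indeed, $R_r\le\Delta^4\le M^{1/8}$. For $j<r$, the bound $t_j\le\log k\le\Delta$ and downward induction give $R_j\le m_j\cdot m_j^{1/4}\cdot m_j^{1/8}\le m_j^2\le m_{j-1}^{1/8}$.

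\emph{Construction.} For $1\le j\le r$, let $U_j:\R^{m_j}\to\R^{m_{j-1}}$ be independent uniformly random linear isometries. Since $m_0\le k\le d$, we may fix a linear isometry $V_0:\R^{m_0}\to\R^d$. Let $V_j:=V_0U_1\cdots U_j$.

Let $P_r^b:=O_q^b$ and $Q_r:=O_q^0$. For $j=r-1,\dots,1$, apply Lemma~\ref{lem:cancel} with $(m,t,u)=(m_j,t_j,R_{j+1})$. This gives a set $\Gamma_j\subseteq\bB(0,R_j)$ and a measure $Q_j$ on it, neither of which is random. Let $A_j$ be the measure constructed in that lemma for $P=U_{j+1}Q_{j+1}$. It depends only on $U_{j+1}$. Set
\[
P_j^b:=\tfrac12A_j+\tfrac12U_{j+1}P_{j+1}^b.
\]
Since the $t_j$ are nondecreasing, downward induction shows that $P_j^b\equiv_{t_j}Q_j$ and that $P_j^b$ is supported in $\bB(0,R_j)$. Let $D^b:=\mix(V_1P_1^b)$. For each $j$ we can write
\[
V_1P_1^b=\sum_{l<j}2^{-l}V_lA_l+2^{1-j}V_jP_j^b.
\]
Let $H_j$ be obtained from $D^b$ by replacing $P_j^b$ with $Q_j$ in this expression. Then $H_j$ depends only on $U_1,\dots,U_j$.

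\emph{The mixtures are admissible.} The means have norm at most $R_1\le k\le R$. We claim that the points of $\{0\}\cup\mathrm{supp}\,P_j^0\cup\mathrm{supp}\,P_j^1$ are at least $\Delta$ apart. This holds for $j=r$. For $j<r$, the points of $\Gamma_j$ are at least $32R_{j+1}$ apart and include the origin, while the deeper points lie in $\bB(0,R_{j+1})$. The claim follows by induction, as $R_{j+1}\ge\Delta$. An even vertex of the polygon is a mean of $D^0$ but not of $D^1$, so the two sets of means are at Hausdorff distance at least $\Delta$.

We have $|\Gamma_j|\le m_j^{2t_j}\le\sqrt k$ and $2^r\le2\log k$. So each point of $\Gamma_j$ has weight at least $2^{-r}/\sqrt k\ge1/k$. Each vertex in use has weight $2^{1-r}/q\ge1/k$, since $q\le\log^2k+2$. Thus $D^0$ and $D^1$ are $(k,\Delta,R)$-mixtures.

\emph{Each round hides the next subspace.} Fix $f:\R^d\to[-1,1]$, a bit $b$, and all the isometries except $U_j$. This fixes $V:=V_{j-1}$ and $P_j^b$. Let $\tilde f(x):=\E f(Vx+(I-VV^\top)Z)$ for $Z\sim N(0,I_d)$, which is a function from $\R^{m_{j-1}}$ to $[-1,1]$. The terms with $l<j$ cancel, so
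\[
\E_{D^b}f-\E_{H_j}f=2^{1-j}\big(\E_{\mix(U_jP_j^b)}\tilde f-\E_{\mix(U_jQ_j)}\tilde f\big).
\]
By Lemma~\ref{lem:hide} and \eqref{eq:eta}, its second moment over $U_j$ is at most $k^{-g/40}$. Lemma~\ref{lem:hybrid} with $\theta_j=U_j$ now gives $n_r=\Omega(k^{g/40}/(r\eps^2))\ge k^{g/50}/\eps^2$. As $g\ge\lambda/256$, the proof is complete.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:conc}

We have found how the number of users needed to learn a separated Gaussian mixture in the local model falls with the number of rounds. The main question left open is computational. Our protocol rounds to a net of exponential size, and it would be interesting to reach the same tradeoff in time polynomial in the number of users.

Some smaller gaps remain as well. The exponents in Theorem~\ref{thm:one} differ by a factor of $\log k$ when $k\ge\sqrt d/\Delta$. At separation $C_0\sqrt{\log k}$, our multi-round exponents differ by a factor of $(\log\log k)^{1/(r-1)}$. Finally, the nested instance uses unequal weights. Does Theorem~\ref{thm:main}(ii) hold for uniform mixtures?

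\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0pt}

\bibitem[Afzali et~al.(2026)]{AAS26} M.~Afzali, H.~Ashtiani, and S.~Sabato. Efficient agnostic learning of univariate densities under local differential privacy. arXiv:2610.21033, 2026.

\bibitem[Atkinson and Han(2012)]{AH12} K.~Atkinson and W.~Han. \emph{Spherical Harmonics and Approximations on the Unit Sphere}. Springer, 2012.

\bibitem[Bassily et~al.(2020)]{BNST20} R.~Bassily, K.~Nissim, U.~Stemmer, and A.~Thakurta. Practical locally private heavy hitters. \emph{JMLR}, 2020.

\bibitem[Calinescu et~al.(2005)]{CKR05} G.~Calinescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.}, 2005.

\bibitem[Chang et~al.(2021)]{CGKM21} A.~Chang, B.~Ghazi, R.~Kumar, and P.~Manurangsi. Locally private $k$-means in one round. In \emph{ICML}, 2021.

\bibitem[Chen et~al.(2023)]{CCD23} H.~Chen, V.~Cohen-Addad, T.~d'Orsi, A.~Epasto, J.~Imola, D.~Steurer, and S.~Tiegel. Private estimation algorithms for stochastic block models and mixture models. In \emph{NeurIPS}, 2023.

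\bibitem[Cohen et~al.(2021)]{CKMST21} E.~Cohen, H.~Kaplan, Y.~Mansour, U.~Stemmer, and E.~Tsfadia. Differentially-private clustering of easy instances. In \emph{ICML}, 2021.

\bibitem[Dagan and Feldman(2020)]{DF20} Y.~Dagan and V.~Feldman. Interaction is necessary for distributed learning with privacy or communication constraints. In \emph{STOC}, 2020.

\bibitem[Daniely and Feldman(2019)]{DF19} A.~Daniely and V.~Feldman. Locally private learning without interaction requires separation. In \emph{NeurIPS}, 2019.

\bibitem[Dasgupta(1999)]{Das99} S.~Dasgupta. Learning mixtures of Gaussians. In \emph{FOCS}, 1999.

\bibitem[Diakonikolas and Kane(2020)]{DK20} I.~Diakonikolas and D.~Kane. Small covers for near-zero sets of polynomials and learning latent variable models. In \emph{FOCS}, 2020.

\bibitem[Diakonikolas and Kane(2025)]{DK25} I.~Diakonikolas and D.~Kane. Implicit high-order moment tensor estimation and learning latent variable models. In \emph{FOCS}, 2025. arXiv:2411.15669.

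\bibitem[Diakonikolas et~al.(2017)]{DKS17} I.~Diakonikolas, D.~Kane, and A.~Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. In \emph{FOCS}, 2017.

\bibitem[Diakonikolas et~al.(2018)]{DKS18} I.~Diakonikolas, D.~Kane, and A.~Stewart. List-decodable robust mean estimation and learning mixtures of spherical Gaussians. In \emph{STOC}, 2018.

\bibitem[Diakonikolas et~al.(2023)]{DKRS23} I.~Diakonikolas, D.~Kane, L.~Ren, and Y.~Sun. SQ lower bounds for non-Gaussian component analysis with weaker assumptions. In \emph{NeurIPS}, 2023.

\bibitem[Do and Dao(2026)]{DD26} N.~T.~Do and Q.~H.~Dao. Optimal recovery from moments and polynomial-time density estimation for Gaussian location mixtures. arXiv:2611.36890, 2026.

\bibitem[Duchi et~al.(2013)]{DJW13} J.~Duchi, M.~Jordan, and M.~Wainwright. Local privacy and statistical minimax rates. In \emph{FOCS}, 2013.

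\bibitem[Dwork et~al.(2006)]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem[Gribonval et~al.(2021)]{GBKT21} R.~Gribonval, G.~Blanchard, N.~Keriven, and Y.~Traonmilin. Statistical learning guarantees for compressive clustering and compressive mixture modeling. \emph{Math. Stat. Learn.}, 2021. arXiv:2004.08085.

\bibitem[Hopkins and Li(2018)]{HL18} S.~Hopkins and J.~Li. Mixture models, robustness, and sum of squares proofs. In \emph{STOC}, 2018.

\bibitem[Joseph et~al.(2019)]{JMNR19} M.~Joseph, J.~Mao, S.~Neel, and A.~Roth. The role of interactivity in local differential privacy. In \emph{FOCS}, 2019.

\bibitem[Kamath et~al.(2019)]{KSSU19} G.~Kamath, O.~Sheffet, V.~Singhal, and J.~Ullman. Differentially private algorithms for learning mixtures of separated Gaussians. In \emph{NeurIPS}, 2019.

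\bibitem[Kasiviswanathan et~al.(2011)]{KLNRS11} S.~Kasiviswanathan, H.~Lee, K.~Nissim, S.~Raskhodnikova, and A.~Smith. What can we learn privately? \emph{SIAM J. Comput.}, 2011.

\bibitem[Kothari et~al.(2018)]{KSS18} P.~Kothari, J.~Steinhardt, and D.~Steurer. Robust moment estimation and improved clustering via sum of squares. In \emph{STOC}, 2018.

\bibitem[Leiner et~al.(2023)]{LDWR23} J.~Leiner, B.~Duan, L.~Wasserman, and A.~Ramdas. Data fission: splitting a single data point. \emph{JASA}, 2023.

\bibitem[Liu and Li(2022)]{LL22} A.~Liu and J.~Li. Clustering mixtures with almost optimal separation in polynomial time. In \emph{STOC}, 2022.

\bibitem[Mendel and Naor(2007)]{MN07} M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.}, 2007.

\bibitem[Qiao et~al.(2022)]{QGRDZ22} M.~Qiao, G.~Guruganesh, A.~S.~Rawat, A.~Dubey, and M.~Zaheer. A Fourier approach to mixture learning. In \emph{NeurIPS}, 2022.

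\bibitem[Regev and Vijayaraghavan(2017)]{RV17} O.~Regev and A.~Vijayaraghavan. On learning mixtures of well-separated Gaussians. In \emph{FOCS}, 2017.

\bibitem[Stemmer(2020)]{Stemmer20} U.~Stemmer. Locally private $k$-means clustering. In \emph{SODA}, 2020.

\bibitem[Vempala and Wang(2004)]{VW04} S.~Vempala and G.~Wang. A spectral algorithm for learning mixture models. \emph{JCSS}, 2004.

\bibitem[Vershynin(2018)]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:sum}}\label{app:sum}

Let $\beta:=\tanh(\eps/2)$. For $z\in[-1,1]$, a \emph{report} of $z$ is a random sign with mean $\beta z$. Sending one report is $\eps$-DP.

Replace $f$ by $0$ whenever $\|f\|>F:=2V^2/\tau$. This changes each target by at most $V^2/F=\tau/2$. Assign a separate group of users to each coordinate $j$. Each user has a public uniformly random sign vector $\chi\in\{\pm1\}^{\cA}$ and sends a report $y$ of $\chi(a)f_j/F$. For every $a'\in\cA$, the variable $Fy\chi(a')/\beta$ has mean $\E[f_j\ind\{a=a'\}]$ and absolute value $F/\beta$. By Hoeffding's inequality and a union bound, groups of $O(DF^2\tau^{-2}\log(kD|\cA|)/\eps^2)$ users estimate all these means to within $\tau/(2\sqrt D)$ with probability $1-1/k$. \qed

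\section{Proof of Lemma~\ref{lem:hybrid}}\label{app:hybrid}

We combine a round-by-round hybrid with a divergence bound of the kind used by \citet{DJW13}. Fix a protocol with $n$ users. When the samples have law $D$, the probability of a partial transcript $\pi$, given the public randomness, is $\prod_u\E_Dq_u(\pi\mid X)$. So, given $\pi$, the messages of the next round are independent, and user $u$ sends $m$ with probability
\[
p_u^D(m\mid\pi)=\E_Dq_u(\pi m\mid X)\big/\E_Dq_u(\pi\mid X).
\]
The \emph{hybrid process} draws $\theta=(\theta_1,\dots,\theta_r)$ and generates round $j$ using $p_u^{H_j}$. Its first $j-1$ rounds are independent of $\theta_j,\dots,\theta_r$.

Fix $u$, $\pi$ and an arbitrary point $x_0$, and omit messages of probability zero. Let
\[
p_m:=\frac{q_u(\pi m\mid x_0)}{q_u(\pi\mid x_0)},\qquad f_m(x):=\frac{q_u(\pi m\mid x)}{q_u(\pi m\mid x_0)}\in[e^{-\eps},e^\eps].
\]
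The $p_m$ sum to one. Put $\alpha_m:=\E_{D^b}f_m$ and $\beta_m:=\E_{H_j}f_m$, and let $\alpha:=\sum_mp_m\alpha_m$ and $\beta:=\sum_mp_m\beta_m$. All of these numbers lie in $[e^{-1},e]$. The two message distributions are $(p_m\alpha_m/\alpha)_m$ and $(p_m\beta_m/\beta)_m$. Bounding the KL divergence by the $\chi^2$ divergence gives
\[
\mathrm{KL}\big(p_u^{H_j}\,\big\|\,p_u^{D^b}\big)\le e^2\sum_mp_m\Big(\frac{\beta_m}\beta-\frac{\alpha_m}\alpha\Big)^2\le C\sum_mp_m(\alpha_m-\beta_m)^2,
\]
where we used $(\alpha-\beta)^2\le\sum_mp_m(\alpha_m-\beta_m)^2$.

Now let $\pi$ be the first $j-1$ rounds of the hybrid process. Condition on $\pi$ and on all coordinates of $\theta$ except $\theta_j$. This fixes $p_m$ and $f_m$ and does not change the law of $\theta_j$. Since $|f_m-1|\le2\eps$, the hypothesis bounds the expectation of the last display by $4C\eps^2\eta^2$.

By the chain rule, the KL divergence between the laws of $(\theta,\text{transcript})$ in the hybrid process and in the real process with $D^b$ is at most $4Cnr\eps^2\eta^2$. If this is at most $1/50$, Pinsker's inequality bounds their total variation distance by $1/10$, for both values of $b$. If the protocol learns, then in the hybrid process its output is correct for $D^b$ with probability at least $2/3-1/10>1/2$, for each $b$. But no output is correct for both $D^0$ and $D^1$. Hence $n>1/(200Cr\eps^2\eta^2)$. \qed

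\section{One Round: Proof of Theorem~\ref{thm:one}}

\subsection{Upper Bound}

As in \citet{GBKT21} and \citet{QGRDZ22}, we undo the Gaussian noise with random Fourier features. We use only wide kernels, which are cheap to estimate, and combine them into a narrow one with a Chebyshev polynomial.

Let $\sigma:=\max\{\sqrt d,\Delta\}$, $\alpha:=\Delta/10$ and $m:=\lceil100(\sigma/\Delta)\log k\rceil$. When $C_0$ is large, $m\le\sigma^2$. Let $y_0:=e^{-\alpha^2/(2\sigma^2)}\ge1/2$, and let $\mathsf T_m$ be the Chebyshev polynomial of degree $m$. Define
\[
\psi(y):=\frac{\mathsf T_m(y/y_0)}{\mathsf T_m(1/y_0)}=\sum_{j=0}^m\psi_jy^j,\qquad K(x):=\psi\big(e^{-\|x\|^2/(2\sigma^2)}\big).
\]
We have $\mathsf T_m(1/y_0)\ge\frac12(1+\alpha/\sigma)^m\ge10k$. Hence $K(0)=1$, $K\ge-1/(10k)$ everywhere, and $|K(x)|\le1/(10k)$ for $\|x\|\ge\alpha$. The absolute values of the coefficients of $\mathsf T_m$ sum to at most $3^m$, so $\sum_j|\psi_j|\le6^m$. Since $m\le\sigma^2$, the function $K$ is $6^m$-Lipschitz.

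Let $S$ be a $(6^{-m}/10)$-cover of $\bB(0,R)$ with $\log|S|=O(dm\log R)$, and let $\Phi(x):=\sum_iw_iK(x-\mu_i)$. Then $\Phi\ge0.8/k$ at the point of $S$ nearest to any mean, and $\Phi\le0.1/k$ at points farther than $\alpha$ from all means. It is thus enough to estimate $\Phi$ on $S$ to within $0.1/k$ and to output the points whose estimate exceeds $0.5/k$. For this it suffices to estimate, for $1\le j\le m$ and $x\in S$,
\[
\Phi_j(x):=\sum_iw_ie^{-j\|x-\mu_i\|^2/(2\sigma^2)}
\]
to within $6^{-m}/(10k)$.

Assign a separate group of users to each $j$. Each user has a public frequency $\omega\sim N(0,(j/\sigma^2)I)$ and a public uniform phase $\phi$. It sends a report $y$ of $\cos(\ip{\omega,X}+\phi)$, as in Appendix~\ref{app:sum}. Given $\omega$, the variable
\[
2e^{\|\omega\|^2/2}\cos(\ip{\omega,x}+\phi)\cdot y/\tanh(\eps/2)
\]
has mean $\sum_iw_i\cos\ip{\omega,x-\mu_i}\in[-1,1]$, whose average over $\omega$ is $\Phi_j(x)$. The analyzer replaces the variable by $0$ when $\|\omega\|^2>20m$. Since $\E e^{\|\omega\|^2/4}=(1-j/(2\sigma^2))^{-d/2}\le e^{m/2}$, the resulting bias is at most $e^{-4.5m}\le6^{-m}/(20k)$. The truncated variable is $O(e^{10m}/\eps)$ in absolute value. By Hoeffding's inequality and a union bound over $j$ and $S$, a total of $e^{O(m)}d\log R/\eps^2$ users suffices. Finally, $e^{O(m)}=k^{O(1+\sqrt d/\Delta)}$.

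\subsection{Lower Bound}

Let $u:=q\Delta\le\sqrt d/100$, and note that $2\le q\le d$. Let $U:\R^2\to\R^d$ be a uniformly random linear isometry, and let $D^b:=\mix(UO_q^b)$ and $H_1:=D^0$. These mixtures have equal weights $1/q\ge1/k$. Lemma~\ref{lem:hide} would need $u$ to be much smaller. We get a better bound because all the means lie on one sphere.

Fix $f:\R^d\to[-1,1]$, and define $F(v):=\E f(uv+Z)$ on the unit sphere, where $Z\sim N(0,I)$. The law of $z:=\|uv+Z\|$ does not depend on $v$. Given $z$, the direction $v'$ of $uv+Z$ has density proportional to $e^{uz\ip{v,v'}}$. By the Funk--Hecke formula \citep[Chapter 2]{AH12}, averaging against this density multiplies spherical harmonics of degree $n$ by
\[
\frac{I_{n+d/2-1}(uz)}{I_{d/2-1}(uz)}\le\min\{1,(uz/d)^n\}.
\]
Here $I_\nu(x)=\sum_j(x/2)^{2j+\nu}/(j!\,\Gamma(j+\nu+1))$ is the modified Bessel function. The bound $1$ holds because the operator is an average, and the other bound follows by comparing the two series term by term. For $n\ge q$, the multiplier is therefore at most $(uz/d)^q$.

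Let $F_{\ge q}$ be the part of $F$ in harmonics of degree at least $q$. In $L^2$ of the uniform probability measure on the sphere,
\[
\|F_{\ge q}\|_2\le\E(uz/d)^q\le\Big(\frac{u(u+\sqrt{d+q})}d\Big)^q\le\Big(\frac{2u}{\sqrt d}\Big)^q\le50^{-q}.
\]
The remainder $F-F_{\ge q}$ is the restriction of a polynomial of degree less than $q$, so it has the same average on both polygons. The direction of each vertex is uniform on the sphere. By Minkowski's inequality, $\E_U(\E_{D^1}f-\E_{D^0}f)^2\le(2\cdot50^{-q})^2$. Lemma~\ref{lem:hybrid} with $r=1$ gives $n_1=\Omega(e^q/\eps^2)$. \qed

\end{document}
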